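# Pointwise Maximal Leakage at the Reconstruction Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately linear queries can be released when the *pointwise maximal leakage* (PML) about each record of a database must be small. Every query has a *reconstruction threshold*: below this noise level, some adversary recovers a record with probability 99%. We prove that reconstruction is the only obstacle to PML. For every linear query, every error norm and every product prior, $(\epsilon,\delta)$-PML is achievable for each record with error within a constant factor of the threshold. The factor depends neither on the number of records nor on the number of queries, and for Euclidean error its dependence on $\epsilon$ is optimal. Hence, up to this factor, no privacy notion that rules out reconstruction allows better accuracy than PML. The corresponding statement for differential privacy is false. We extend the result to correlated records drawn from Markov random fields, with a sharp threshold for Ising priors. For unknown priors, we give an efficient procedure that turns any sufficiently reconstruction-resistant mechanism into data-independent noise with a PML guarantee.

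## I. Introduction

Suppose a curator holds a database $X=(X_1,\dots,X_n)$ of sensitive records and wishes to publish a statistic $F(X)=\sum_i F_i(X_i)$. The statistic may be a histogram, a collection of contingency tables, a sequence of running counts, or a sum of gradients. In each case, the curator faces the same question: How accurately can $F(X)$ be published without leaking much about any one record?

Part of the answer does not depend on how privacy is defined. Dinur and Nissim [2] showed that overly accurate answers allow an adversary to reconstruct the records, and Muthukrishnan and Nikolov [4] related such attacks to discrepancy. Differential privacy (DP) [3] prevents reconstruction, and for the $\ell_2$ and $\ell_\infty$ norms its error is within polylogarithmic factors of the discrepancy bound [5]. These factors cannot be removed. For example, reconstruction of $n$ bits from their running counts can be prevented with error $1/2$ (Example 1), whereas DP requires error $\Omega(\log^{3/2}n)$ [6], [7].

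Saeidian, Cervia, Oechtering and Skoglund [1] introduced PML as a prior-dependent privacy measure with two intended benefits: higher utility than DP, and meaningful protection for correlated data. They later showed that pure DP amounts to bounding the PML of each record under all product priors simultaneously [8]. Less is known about the accuracy that PML allows. Optimal mechanisms have been studied in the local setting [9]. For databases, Zhao, Saeidian and Oechtering [10] computed the PML of the Laplace mechanism and left optimal mechanisms for linear queries as future work. Related frameworks show that certain statistics of random data need no noise [11], [12]. Others show that noise calibrated to sensitivity can be scaled up to handle weak correlations [13], [14]. None of these results matches the reconstruction bound for general linear queries.

### A. Overview and Contributions

*1) Independent records.* In Section II, we define the reconstruction threshold $\rho(F)$. It depends only on the query and the norm. Let $\mathrm{OPT}_{\epsilon,\delta}(F)$ be the smallest error compatible with $(\epsilon,\delta)$-PML for each record, under the least favorable product prior. If each record takes at most $k$ values and $\Lambda=\log(k/\delta)$, our main result (Theorem 1) gives
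$$\rho(F)\;\le\;\mathrm{OPT}_{\epsilon,\delta}(F)\;\le\;C\,\Lambda\,(\Lambda+\epsilon^{-2})\,\rho(F),$$
where $C$ is an absolute constant. For Euclidean root-mean-square error, the factor improves to $C(\Lambda+\sqrt\Lambda/\epsilon)$. No lower bound on the prior probabilities is assumed, and the guarantee survives post-processing.

*2) Correlated records.* Theorem 2 treats Markov random fields of bounded degree. With error $O(\rho(F))$, the release reveals barely more about a record than the distant records already do. For ferromagnetic Ising priors, this yields $(\epsilon,\delta)$-PML with error $O(\rho(F))$ below the tree-uniqueness threshold. Above that threshold, the conclusion fails.

*3) Unknown priors and side information.* Theorem 3 starts from any mechanism for binary records that resists reconstruction by a partially informed adversary. We run it on simulated databases and add its errors to the true answer. The result satisfies PML under all product priors of bounded bias simultaneously, even given side information.

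*4) Comparisons.* In Section IV, we show that $\rho(F)$ is within a factor $O(\log n)$ of hereditary discrepancy in every norm. We also show that Theorem 1 has no analogue for DP or for nonlinear queries.

### B. Scope

Our results concern a single release, and we have not optimized the constants. Theorems 1 and 2 are information-theoretic: neither the attacks nor the mechanisms are claimed to be efficient. As in [1], these two theorems assume a fixed prior, which must incorporate the adversary's side information.

### C. Notation

All random variables are finite. Record $X_i$ takes values in $\mathcal X_i$, where $2\le|\mathcal X_i|\le k$, and has marginal $P_i$. We write $X_{\mathcal S}=(X_i)_{i\in\mathcal S}$ and $X_{-i}=X_{[n]\setminus\{i\}}$. Conditioning is always on values of positive probability.

A *linear query* is a map $F(x)=\sum_iF_i(x_i)$ into a finite-dimensional normed space $V$. We put $F_{\mathcal S}(x_{\mathcal S})=\sum_{i\in\mathcal S}F_i(x_i)$. A mechanism $P_{Y|X}$ comes with an answer $\hat F(Y)\in V$. Its *maximum error* and *RMS error* are the largest possible value and the root mean square of $\|\hat F(Y)-F(X)\|$.

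A Markov kernel acts on functions by $R\phi(x)=\sum_{x'}R(x,x')\phi(x')$. Inner products and $L^q$ norms of functions are taken under the prior. Logarithms are natural unless stated otherwise. Throughout, $\theta:=1/100$.

## II. Definitions and Basic Properties

### A. Entrywise Privacy Guarantees

The PML from record $i$ to an outcome $y$ is [1]
$$\ell(X_i\to y)=\log\max_a\frac{P_{Y|X_i=a}(y)}{P_Y(y)}.$$
We apply the guarantees of [1] to each record.

**Definition 1.** A mechanism satisfies *entrywise $(\epsilon,\delta)$-PML* if $\mathbb P[\ell(X_i\to Y)\le\epsilon]\ge1-\delta$ for every $i$. It satisfies *entrywise $(\epsilon,\delta)$-EML* (event maximal leakage) if $\ell(X_i\to z)\le\epsilon$ for every $i$ and every outcome $z$ of a post-processing of $Y$ that has probability at least $\delta$.

In general, neither guarantee implies the other, and the first is not closed under post-processing [1]. We therefore work with a condition that implies both. Call $Y$ *$(\eta,\gamma)$-flat for $X_i$* if
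$$\big|\mathbb E[\phi(Y)\mid X_i=a]-\mathbb E\phi(Y)\big|\le\eta\,\big(\mathbb E\phi(Y)+\gamma\big)\tag{1}$$
for all $a$ and all $\phi:\mathcal Y\to[0,1]$.

**Lemma 1.** *If $Y$ is $(\epsilon/2,\delta/k)$-flat for each $X_i$, then $Y$ and all its post-processings satisfy entrywise $(\epsilon,\delta)$-PML and $(\epsilon,\delta)$-EML.*

*Proof.* Condition (1) is preserved by post-processing. If $\mathbb E\phi\ge\delta/k$, it gives $\mathbb E[\phi\mid X_i=a]\le(1+\epsilon)\mathbb E\phi$, which implies EML. It also shows that the set $\{y:P_{Y|X_i=a}(y)>e^\epsilon P_Y(y)\}$ has probability less than $\delta/k$. A union bound over $a$ completes the proof. ∎

In the terminology of [15], the PML envelope of each record at $\delta$ is then at most $\epsilon$.

For lower bounds, we use the following consequences of Definition 1. If $X_i$ is uniform on $\{\pm1\}$ and entrywise $(\epsilon,\delta)$-PML holds with $\epsilon,\delta\le1/2$, then
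$$\mathbb P\big[\,|\mathbb E[X_i\mid Y]|>e^\epsilon-1\big]\le\delta,\qquad \mathbb P[\hat X_i=X_i]\le(1-\delta)\tfrac{e^\epsilon}{2}+\delta<0.92\tag{2}$$
for every guess $\hat X_i$ based on $Y$.

### B. The Reconstruction Threshold

Consider an adversary who knows the records outside a nonempty set $\mathcal S$. For each $i\in\mathcal S$, she has narrowed $X_i$ down to a set $\mathcal C_i$ of two candidates. We call $c=(\mathcal S,(\mathcal C_i)_{i\in\mathcal S})$ a *context*, and take $X_{\mathcal S}$ to be uniform on $\mathcal C=\prod_{i\in\mathcal S}\mathcal C_i$. Thus each individual in $\mathcal S$ has one secret bit, as in [2]. After subtracting the known records, the adversary sees a noisy version of $F_{\mathcal S}(X_{\mathcal S})$.

**Definition 2 (Reconstruction threshold).** An *attack at noise level $r$* in context $c$ consists of a distribution $w$ on $\mathcal S$ and randomized decoders $\hat X_i:V\to\mathcal C_i$ such that
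$$\frac1{|\mathcal C|}\sum_{x\in\mathcal C}\ \sup_{\|e\|\le r}\ \sum_{i\in\mathcal S}w_i\,\mathbb P\big[\hat X_i(F_{\mathcal S}(x)+e)\ne x_i\big]<\theta .$$
The *reconstruction threshold* $\rho(F)$ is the smallest $r\ge0$ at which no context admits an attack.

An attack recovers the record of a target drawn from $w$ with probability above 99%, however the noise is chosen. Its absence is a very weak form of privacy, since it is compatible with publishing each record outright 98% of the time.

**Lemma 2.** *The smallest $r$ in Definition 2 exists. For each context $c$, there is a symmetric positive semidefinite Markov kernel $K_c$ on $\mathcal C$ such that:*

1. *$\|F_{\mathcal S}(x)-F_{\mathcal S}(x')\|\le2\rho(F)$ whenever $K_c(x,x')>0$;*
2. *from the uniform distribution, $K_c$ changes each coordinate $i\in\mathcal S$ with probability at least $\theta$.*

*Proof.* Fix $c$ and $r$. Call a subset of $\mathcal C$ a *cell* if its image under $F_{\mathcal S}$ lies in a closed ball of radius $r$. Consider the following finite game. The curator picks a map $\sigma$ that assigns to each $x$ a cell containing $x$. The adversary picks $i\in\mathcal S$ and a map $\psi$ from cells to $\mathcal C_i$. The curator receives $\mathbb P[\psi(\sigma(X_{\mathcal S}))\ne X_i]$.

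An attack exists if and only if the value of this game is less than $\theta$. Indeed, an attack gives a mixed strategy for the adversary by decoding the center of a ball containing the cell's image. Conversely, a mixed strategy gives an attack by treating an answer $v$ as the cell $\{x:\|F_{\mathcal S}(x)-v\|\le r\}$. The family of cells is a right-continuous step function of $r$, and it contains $\mathcal C$ for large $r$. Hence the smallest $r$ exists.

At $r=\rho(F)$, the minimax theorem gives a random cell containing $X_{\mathcal S}$ from which every guess of every $X_i$ is wrong with probability at least $\theta$. Let $K_c$ draw this cell and then draw $x'$ from the posterior given the cell. This kernel is a channel followed by its adjoint, so it is symmetric and positive semidefinite. Property 1 holds because $x$ and $x'$ share a cell. Property 2 holds because $x'_i$ is a guess of $x_i$. ∎

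**Example 1 (Running counts).** Let $x\in\{0,1\}^n$ and $F(x)=(x_1+\dots+x_j)_{j\in[n]}$, with the $\ell_\infty$ norm. Given $\mathcal S$, group its elements into consecutive pairs. Answer each prefix by summing the pairs it contains, and count a leftover element as $1/2$. The error is at most $1/2$. The answer depends only on the pair sums, so every guess of a bit is wrong with probability at least $1/4$. Thus $\rho(F)\le1/2$ for all $n$.

## III. Mechanisms at the Reconstruction Threshold

### A. Independent Records

**Theorem 1.** *Let $F$ be a linear query and $\epsilon,\delta\in(0,1/2]$. Put $\Lambda=\log(k/\delta)$ and $\kappa=\Lambda(\Lambda+\epsilon^{-2})$. The following hold with an absolute constant $C$.*

1. *For every product prior, there is a mechanism whose output $Y$ is a database with the same distribution as $X$, such that $Y$ and all its post-processings satisfy entrywise $(\epsilon,\delta)$-PML and $(\epsilon,\delta)$-EML. The answer $F(Y)$ has maximum error at most $C\kappa\,\rho(F)$. If the norm is Euclidean, its RMS error is at most $C\sqrt\kappa\,\rho(F)$.*
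2. *There is a product prior under which every mechanism satisfying entrywise $(\epsilon,\delta)$-PML has maximum error at least $\rho(F)$ and RMS error at least $\rho(F)/4$.*

Simply iterating one kernel $K_c$ would not prove the theorem. The kernel may leave a record unchanged on most databases, or it may encode that record in the other records. We avoid both problems by applying the kernels to small random sets of records.

**Definition 3 (Exchange step).** For $p\in(0,1)$, the kernel $R_p$ maps a database $x$ to a database $x'$ as follows.

1. Place each index in a set $\mathcal A$ independently with probability $p$.
2. For each $j\in\mathcal A$, draw an independent *decoy* $D_j\sim P_j$. Let $\mathcal S=\{j\in\mathcal A:D_j\ne x_j\}$ and $\mathcal C_j=\{x_j,D_j\}$.
3. With $c=(\mathcal S,(\mathcal C_j)_{j\in\mathcal S})$, draw $x'_{\mathcal S}\sim K_c(x_{\mathcal S},\cdot)$. Leave all other records unchanged.

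The decoys play the role of the ghost sample of learning theory; see, e.g., [16]. The step needs only samples from the prior.

Suppose the input has the product prior. Given $\mathcal A$, the unordered sets $\mathcal C_j$ and the records outside $\mathcal S$, the vector $X_{\mathcal S}$ is uniform on $\mathcal C$. Hence, for each fixed $\mathcal A$, the step is self-adjoint and positive semidefinite, and it preserves the prior. It changes $F$ by at most $2\rho(F)$.

We first record a form of the concentration inequality for read-$k$ families [18].

**Lemma 3.** *Let $Z$ have independent coordinates, and let $\mathcal A$ be a random set containing each index with probability $p$. Let $h=\mathbb E_{\mathcal A}h_{\mathcal A}$, where $h_{\mathcal A}$ is a $[0,1]$-valued function of $z_{\mathcal A}$. Then, for every $[0,1]$-valued $g$ and every $\Lambda\ge1$,*
$$|\mathrm{Cov}(g(Z),h(Z))|\le\sqrt{p\Lambda/2}\,\big(\mathbb Eg+e^{-\Lambda}\big).$$

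*Proof.* Finner's inequality [17] states that $\mathbb E\prod_{\mathcal B}u_{\mathcal B}^{\alpha_{\mathcal B}}\le\prod_{\mathcal B}(\mathbb Eu_{\mathcal B})^{\alpha_{\mathcal B}}$ whenever $u_{\mathcal B}\ge0$ depends only on $Z_{\mathcal B}$, $\alpha_{\mathcal B}\ge0$, and $\sum_{\mathcal B\ni j}\alpha_{\mathcal B}\le1$ for all $j$. Take $\alpha_{\mathcal B}=\mathbb P[\mathcal A=\mathcal B]/p$ and $u_{\mathcal B}=\exp(\lambda p(h_{\mathcal B}-\mathbb Eh_{\mathcal B}))$. By Hoeffding's lemma, $\xi=h-\mathbb Eh$ satisfies $\mathbb Ee^{\lambda\xi}\le e^{\lambda^2p/8}$ for all real $\lambda$.

Put $\tau=\sqrt{p\Lambda/2}$ and $\lambda=4\tau/p$. Then
$$\mathbb E(\xi-\tau)_+\le\frac{\mathbb Ee^{\lambda(\xi-\tau)}}{e\lambda}\le\frac{\tau}{2e\Lambda}e^{-\Lambda}\le\tau e^{-\Lambda}.$$
Now use $\mathbb E[g\xi]\le\tau\mathbb Eg+\mathbb E(\xi-\tau)_+$, and repeat the argument for $-\xi$. ∎

The next lemma shows that, from the viewpoint of one record, an exchange step nearly acts as a Markov chain on that record alone. Let $R_{p,i}$ denote the step conditioned on $i\in\mathcal A$.

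**Lemma 4.** *For every product prior, there is a kernel $H_i$ on the support of $P_i$ that preserves $P_i$, satisfies $H_i(a,b)\ge\theta P_i(b)$ for all $a,b$, and has the following property. If $\phi$ is a $[0,1]$-valued function of the database and $\Phi(a)=\mathbb E[\phi(X)\mid X_i=a]$, then for all $a$ and all $\Lambda\ge1$,*
$$\big|\mathbb E[R_{p,i}\phi(X)\mid X_i=a]-H_i\Phi(a)\big|\le\sqrt{2p\Lambda}\,\big(\|\Phi\|_\infty+e^{-\Lambda}\big).$$

*Proof.* For $a\ne b$, let $h_{ab}(x_{-i})$ be the probability that $x'_i=b$, given the input $(a,x_{-i})$, the event $i\in\mathcal A$ and the decoy $D_i=b$. By the symmetry of $K_c$ and property 2 of Lemma 2,
$$\mathbb Eh_{ab}=\mathbb Eh_{ba}=:\theta_{ab}\in[\theta,1].$$
Let $X'$ be the output of $R_{p,i}$. By self-adjointness, $\mathbb E[R_{p,i}\phi(X)\mid X_i=a]=\mathbb E[\phi(X)\mid X'_i=a]$. Splitting according to the value of $X_i$, this equals
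$$\Phi(a)+\sum_{b\ne a}P_i(b)\Big(\mathbb E[\phi(b,X_{-i})h_{ba}(X_{-i})]-\mathbb E[\phi(a,X_{-i})h_{ab}(X_{-i})]\Big).\tag{3}$$
For fixed $\mathcal A$, the step reads only the records in $\mathcal A$. This is where the linearity of $F$ matters: it allowed us to define contexts, and hence $K_c$, without reference to the known records. Lemma 3 therefore applies to $h_{ab}$ and $h_{ba}$. It lets us replace the two expectations in (3) by $\theta_{ab}\Phi(b)$ and $\theta_{ab}\Phi(a)$, with the stated total error.

The resulting expression is $H_i\Phi(a)$, where $H_i(a,b)=\theta_{ab}P_i(b)$ for $b\ne a$. This kernel is reversible for $P_i$, and $H_i(a,a)\ge P_i(a)$. ∎

*Proof of Theorem 1.* We prove the privacy and accuracy claims of part 1, and then part 2.

*Privacy.* Note that $\Lambda\ge\log4>1$. Fix $i$ and a $[0,1]$-valued $\phi$, and define
$$d(\phi)=\frac{\max_a|\mathbb E[\phi\mid X_i=a]-\mathbb E\phi|}{\mathbb E\phi+e^{-\Lambda}}\le e^{\Lambda}.$$
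The step $R_p$ preserves $\mathbb E\phi$. On the event $i\notin\mathcal A$, it also preserves $\Phi$. Moreover, $H_i(a,\cdot)\ge\theta P_i$ implies $\|H_i\Phi-\mathbb E\phi\|_\infty\le(1-\theta)\|\Phi-\mathbb E\phi\|_\infty$. Hence Lemma 4 gives
$$d(R_p\phi)\le(1-p\theta)\,d(\phi)+p\sqrt{2p\Lambda}\,\big(1+d(\phi)\big).\tag{4}$$
For $j\ge0$, let $p_j=\theta^24^{-j}/(32\Lambda)$, so that $\sqrt{2p_j\Lambda}=\theta2^{-j}/4$. Then (4) yields
$$d(R_{p_j}\phi)\le\big(1-\tfrac34p_j\theta\big)d(\phi)+\tfrac34p_j\theta\cdot\tfrac{2^{-j}}3,$$
and therefore
$$d(R_{p_j}^N\phi)\le\tfrac{2^{-j}}3+e^{-3p_j\theta N/4}\,d(\phi).$$

First apply $R_{p_0}$ to $\phi$ a total of $\lceil2\Lambda/(\theta p_0)\rceil$ times. This gives $d\le\frac13+e^{-\Lambda/2}\le1$. Next, for $j=1,\dots,\lceil\log_2(2/\epsilon)\rceil$ in turn, apply $R_{p_j}$ a total of $\lceil2/(\theta p_j)\rceil$ times. Since $\frac13+2e^{-3/2}\le1$, induction gives $d\le2^{-j}$ after phase $j$.

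Call these operators $R^{(1)},\dots,R^{(t)}$. They depend on neither $i$ nor $\phi$, and
$$t\le65\,\theta^{-3}\Lambda(\Lambda+22\epsilon^{-2}).$$
The mechanism applies the steps to $X$ in the order $R^{(t)},\dots,R^{(1)}$, so that $\mathbb E[\phi(Y)\mid X]=R^{(t)}\cdots R^{(1)}\phi(X)$. We have shown that $Y$ is $(\epsilon/2,\delta/k)$-flat for each record, so Lemma 1 applies.

*Accuracy.* The maximum error is at most $2t\rho(F)$ by the triangle inequality. For a Euclidean norm, we use an argument in the spirit of Markov type [19] and Gao's union bound [20].

Let $f$ be a coordinate of $F$ in an orthonormal basis. Put $f_0=f$ and $f_s=R^{(s)}f_{s-1}$. Let $\mathcal D_s(u)=\langle u,(I-R^{(s)})u\rangle$, and set
$$m=\langle f,f-f_t\rangle=\tfrac12\mathbb E(f(X)-f(Y))^2.$$
Since $0\preceq R^{(s)}\preceq I$, we have $\mathcal D_s(f_{s-1})\le\|f_{s-1}\|_2^2-\|f_s\|_2^2$. These terms sum to $\|f\|_2^2-\|f_t\|_2^2\le2m$. By Cauchy–Schwarz,
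$$m=\sum_s\langle f,(I-R^{(s)})f_{s-1}\rangle\le\Big(\sum_s\mathcal D_s(f)\Big)^{1/2}(2m)^{1/2},$$
so $m\le2\sum_s\mathcal D_s(f)$. The sum of $\mathcal D_s(f)$ over all coordinates is half the mean squared change of $F$ in one step, which is at most $2\rho(F)^2$. Hence $\mathbb E\|F(Y)-F(X)\|^2\le8t\rho(F)^2$.

*Converse.* There are finitely many contexts, so one of them admits an attack at every $r<\rho(F)$. Take the prior that is uniform on its candidates and deterministic elsewhere. If a mechanism has maximum error at most $r<\rho(F)$, the attack guesses some record in $\mathcal S$ with probability above $0.99$. If it has RMS error at most $r/4$, its error exceeds $r$ with probability at most $1/16$. The attack then succeeds with probability above $0.99-1/16>0.92$. Both conclusions contradict (2). ∎

At a polylogarithmic cost, we also obtain the almost-sure guarantee of [1].

**Corollary 1.** *For every product prior and all $\epsilon,\gamma\in(0,1/2]$, there is a mechanism with $\ell(X_i\to y)\le\epsilon$ for all $i$ and all $y$. It declines to answer with probability $\gamma$. Otherwise, its error is at most $C\kappa\,\rho(F)$, where $\kappa$ is computed with $\Lambda=\log(kn/\gamma)$.*

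*Proof.* Use Theorem 1 with $\delta=\gamma/n$. Decline on every outcome that leaks more than $\epsilon$ about some record. On the other outcomes, decline with the constant probability that brings the total to $\gamma$. The surviving outcomes keep their posteriors, and EML covers the refusal. ∎

**Example 2 (The factor $1/\epsilon$ is necessary).** Let $F$ be the sum of $n=\lfloor1/(6\epsilon^2)\rfloor$ uniform signs. The pairing of Example 1 gives $\rho(F)\le1$. If $\delta\le\epsilon^2$, then (2) gives $\|\mathbb E[X_i\mid Y]\|_2^2\le3\epsilon^2$. The mean squared error is therefore at least $n-3\epsilon^2n^2\ge n/2$. Thus the Euclidean bound of Theorem 1 is optimal up to factors of $\Lambda$.

### B. Correlated Records

When records are correlated, an accurate statistic of the population can itself be informative about an individual. We therefore compare the leakage of a mechanism with what the rest of the population reveals.

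Call a prior a *$(\Delta,\beta)$-field* if it is a Markov random field on a graph of maximum degree at most $\Delta$, and $\mathbb P[X_j=a\mid X_{-j}]\ge\beta$ for all $j$ and all $a\in\mathcal X_j$. Let $T(X_i;Y)=\mathbb E\,\mathrm{TV}(P_{X_i|Y},P_i)$ denote total variation privacy.

**Theorem 2.** *For all positive integers $\Delta,g$ and all $\beta,\xi>0$, there is a constant $C$ with the following property. For every linear query $F$ and every $(\Delta,\beta)$-field, some mechanism with maximum error at most $C\rho(F)$ satisfies*
$$T(X_i;Y)\le T(X_i;X_{[n]\setminus\mathcal B})+\xi$$
*for every $i$ and every set $\mathcal B\ni i$ of size at most $g$. Consequently, for every $\epsilon>0$,*
$$\mathbb P[\ell(X_i\to Y)>\epsilon]\le\frac{T(X_i;X_{[n]\setminus\mathcal B})+\xi}{\beta\epsilon}.$$

The proof is given in Appendix A. The theorem assumes no decay of correlations. When correlations do decay, it gives entrywise PML.

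**Corollary 2.** *Let $\Delta\ge3$ and $J\ge0$. Consider Ising priors $P(x)\propto\exp(J\sum_{u\sim v}x_ux_v)$ on graphs of maximum degree at most $\Delta$.*

1. *If $(\Delta-1)\tanh J<1$, every linear query can be released under entrywise $(\epsilon,\delta)$-PML with maximum error at most $C(\Delta,J,\epsilon,\delta)\,\rho(F)$.*
2. *If $(\Delta-1)\tanh J>1$ and $\epsilon,\delta$ are small enough, there are graphs on which the query $\sum_ix_i$ requires error $\Omega(n)$, although its threshold is at most $1$.*

*Proof.* In the first case, conditioning on the spins at distance greater than $R$ from $i$ changes the marginal of $X_i$ by an amount that vanishes as $R\to\infty$, uniformly over the graphs [22], [23]. Apply Theorem 2 with $\beta=(1+e^{2\Delta J})^{-1}$, with $\xi=\beta\epsilon\delta/2$, and with $\mathcal B$ a sufficiently large ball.

In the second case, take locally tree-like $\Delta$-regular edge expanders. On these graphs, the sum of the spins is zero with vanishing probability, and the measure conditioned on a positive sum converges locally to the plus measure on the tree [24]. Hence $\mathbb E|\sum_iX_i|\ge\mu n$ for some $\mu>0$ and all large $n$. If the maximum error is $r$, then (2) gives
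$$\mu n-2r\le\sum_i\mathbb E[X_i\operatorname{sign}\hat F(Y)]\le n(e^\epsilon-1+\delta).\qquad∎$$

### C. Unknown Priors and Side Information

We now seek one mechanism that works against many adversaries. Let the records be bits, and write $F(x)=Ax$. The minimal requirement changes accordingly, because the curator no longer knows which records the adversary holds.

**Definition 4.** A randomized map $M:\{0,1\}^n\to V$ is *$p$-resistant* if the following holds for uniform $U\in\{0,1\}^n$ and every $i$. Suppose an adversary sees $M(U)$ and the bits $U_j$, $j\ne i$, each erased independently with probability $p$. Then her guess of $U_i$ is wrong with probability at least $\theta$.

**Theorem 3.** *Let $\epsilon,\delta,\beta\in(0,1/2]$ and $q\in(0,1]$, and put $t=\lceil72\log(2/\delta)/(\theta\epsilon^2)\rceil$. Suppose $M$ is $p$-resistant with $p\le q\beta/t$. Let $N_1,\dots,N_t$ be independent copies of $N=AU-M(U)$, independent of $X$, and release*
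$$Y=AX+\sum_{s=1}^t(N_s-\mathbb EN).$$

1. *Consider any product prior with $P_j(0),P_j(1)\ge\beta$ for all $j$. Fix $i$, and let $Z$ reveal each other record independently with probability $1-q$. Then $(Y,Z)$ is $(\epsilon/2,\delta/2)$-flat for $X_i$. In particular, $\mathbb P[\ell(X_i\to(Y,Z))\le\epsilon]\ge1-\delta$.*
2. *On every input, the error of $Y$ is at most $2t$ times the maximum error of $M$. For a Euclidean norm, its RMS error is at most $\sqrt t$ times that of $M$ on uniform data.*

The proof is given in Appendix B. The construction makes only $t$ calls to $M$, and the centering term matters only for the RMS bound. Conversely, by (2), any mechanism with the guarantee in part 1 is $q$-resistant. The necessary and sufficient conditions thus differ by the factor $t/\beta$ in the erasure probability, in addition to the factor in the error.

**Example 3.** For running counts, let $b=1+\lceil1/p\rceil$, and split $[n]$ into intervals with lengths between $b$ and $2b$. (If $n<b$, release nothing.) Let $M$ answer each prefix by summing the complete intervals it contains. With probability at least $(1-1/e)/2$, the target's interval contains another erased bit and the first such bit differs from the target. Exchanging the two cannot be detected, so $M$ is $p$-resistant. Theorem 3 then gives an additive mechanism whose maximum error does not depend on $n$.

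## IV. Relationship to Other Notions

### A. Hereditary Discrepancy

Let $\mathrm{disc}(F)$ be the maximum over contexts of $\min\|F_{\mathcal S}(x)-F_{\mathcal S}(x')\|$, where $x,x'\in\mathcal C$ differ in every coordinate. For binary records and $F(x)=Ax$, this is the hereditary discrepancy of $A$. The following bounds allow results from discrepancy theory to be inserted into Theorems 1 and 2.

**Proposition 1.** *In every norm,*
$$\frac{\mathrm{disc}(F)}{2+200\log n}\le\rho(F)\le3\lceil\log_2(n+1)\rceil\,\mathrm{disc}(F).$$

*Proof.* By Lemma 2, every context contains two points that differ in at least $\theta|\mathcal S|$ coordinates and whose answers are within $2\rho(F)$. Repeat this on the coordinates where the two points agree. After at most $1+\theta^{-1}\log n$ rounds no coordinate remains, which proves the first inequality.

For the second inequality, fix a context and weights $w$. Identify $\mathcal C$ with $\{0,1\}^{\mathcal S}$, so that $F_{\mathcal S}(z)=Az$ up to a constant. We use the standard halving argument. Sign the support of $z$ with discrepancy at most $\mathrm{disc}(F)$, and keep the smaller sign class. Doing this twice gives a binary vector $z''$ with at most a quarter as many ones and with $\|A(z-4z'')\|\le3\,\mathrm{disc}(F)$.

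Sort $\mathcal S$ by decreasing weight, and split it into blocks $\mathcal S_1,\mathcal S_2,\dots$ of sizes $1,2,4,\dots$, the last possibly incomplete. Apply the construction to each block, and release the sum of the vectors $4Az''$. The error is within the claimed bound.

In block $j$, the vector $z''$ carries at most $h_2(1/4)|\mathcal S_j|$ bits, where $h_2$ is the binary entropy function. By Fano's inequality, the average guessing error in the block is at least $0.028$. For $j\ge2$, the weighted error in block $j$ is therefore at least $0.014\,w(\mathcal S_{j+1})$. Nothing is revealed about block 1, so its weighted error is at least $w(\mathcal S_1\cup\mathcal S_2)/6$. The total exceeds $\theta$, and no attack exists. ∎

### B. Differential Privacy

For fixed $\epsilon\in(0,1)$ and sufficiently small fixed $\delta>0$, every $(\epsilon,\delta)$-DP mechanism for running counts has expected $\ell_\infty$ error $\Omega(\log^{3/2}n)$ on some input [6]. Since $\rho(F)\le1/2$, Theorem 1 has no analogue for DP. The same example shows that PML can improve on the accuracy of DP by an unbounded factor. By Theorem 1, this holds for every product prior, however skewed. By Example 3, it also holds when the curator knows only a bound on the bias.

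### C. Nonlinear Queries

Definition 2 extends to nonlinear queries if a context also specifies the values of the known records. Theorem 1 does not extend.

**Example 4.** For $x\in\{\pm1\}^n$, let $s(x)$ be the number of positive entries. Let $\psi(s)=\max\{0,\sin(\pi s/m)\}$ for an integer $m$. Consider $f(x)=\psi(s(x))\,x$ with the norm $\|\cdot\|_1/n$.

If $|\mathcal S|$ is at least some $n_0(m)$, the number of positive entries other than $X_i$ is nearly uniform modulo $2m$. Hence, with probability at least $1/3$, we have $f(X)=0$ for both values of $X_i$. Even exact answers then admit no attack. If $|\mathcal S|<n_0(m)$, reveal pair sums as in Example 1, and evaluate $f$ at a fixed database consistent with them. The error is at most $\pi/m+2n_0(m)/n$. Thus the threshold tends to $0$ as $n\to\infty$ and then $m\to\infty$.

Now take the uniform prior, and an answer $\hat f$ with maximum error $r$. We may clip its entries to $[-1,1]$. Then (2) gives
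$$\mathbb E\psi(s(X))-r\le\frac1n\sum_i\mathbb E[\hat f_iX_i]\le e^\epsilon-1+\delta.$$
Since $\mathbb E\psi(s(X))\to1/\pi$, the error stays bounded away from zero for small $\epsilon$ and $\delta$.

## V. Conclusions

We have shown that, for linear queries, making the leakage about each record small costs only a dimension-free factor more than preventing reconstruction. This holds for all product priors and for bounded-degree fields with decaying correlations. It gives a precise sense in which PML delivers both of the benefits proposed in [1].

Several questions remain open. We do not know the optimal dependence on $\delta$, or on $\epsilon$ for non-Euclidean norms. We also do not know when the kernels $K_c$ can be sampled efficiently, or whether the guarantee of Theorem 3 is always achievable with error $O(\rho(F))$.

## Appendix A: Proof of Theorem 2

We use exchange steps to imitate a Gibbs sampler. We first show that, as seen from a bounded group of records, they imitate complete resampling.

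**Lemma 5.** *For every $g'$ and $\zeta>0$, there are $p$ and $t$ such that, under every product prior, $\|R_p^tf-\mathbb Ef\|_1\le\zeta$ for every $[-1,1]$-valued $f$ that depends on at most $g'$ records.*

*Proof.* Let $f$ depend on $X_{\mathcal B}$, with $|\mathcal B|\le g'$. Let $\phi$ be $[0,1]$-valued, and put $\Phi=\mathbb E[\phi\mid X_{\mathcal B}]$. We compute $\mathbb E[R_p\phi\mid X_{\mathcal B}]$ according to the value of $\mathcal A\cap\mathcal B$.

- If the intersection is empty, we obtain $\Phi$.
- It equals a given $\{i\}$ with probability $p'=p(1-p)^{|\mathcal B|-1}$. Apply Lemma 4 with $\Lambda=1$ to the database without the other records of $\mathcal B$. We obtain $H_i\Phi$ up to an error of $2\sqrt p$. Here $H_i$ acts on coordinate $i$ and does not depend on the other coordinates of $\mathcal B$.
- It has two or more elements with probability at most $(g'p)^2$.

Let $H=(1-|\mathcal B|p')I+p'\sum_{i\in\mathcal B}H_i$. Since $H$ is a Markov kernel, the errors add, and
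$$\big\|\mathbb E[R_p^t\phi\mid X_{\mathcal B}]-H^t\Phi\big\|_\infty\le t\big(2g'p^{3/2}+(g'p)^2\big).$$
Each $H_i$ redraws coordinate $i$ from $P_i$ with probability $\theta$, and otherwise applies a kernel that preserves $P_i$. Once all coordinates have been redrawn, the chain $H$ is stationary. Hence $\|H^t\Phi-\mathbb E\phi\|_\infty\le g'(1-\theta p')^t$.

With $t=\lceil p^{-5/4}\rceil$, both bounds vanish as $p\to0$, uniformly over priors. Finally, self-adjointness gives
$$\|R_p^tf-\mathbb Ef\|_1=2\max_\phi\,\langle f,R_p^t\phi-\mathbb E\phi\rangle\le2\max_\phi\big\|\mathbb E[R_p^t\phi\mid X_{\mathcal B}]-\mathbb E\phi\big\|_\infty.\qquad∎$$

Now consider a $(\Delta,\beta)$-field. Let $E_{\mathcal B}$ denote conditional expectation given the records outside $\mathcal B$, and write $E_j=E_{\{j\}}$. Partition the graph into independent sets $\mathcal I_1,\dots,\mathcal I_{\Delta+1}$, and let $G$ be the average of the operators $E_{\mathcal I_l}$. Then $0\preceq G\preceq I$.

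**Step 1: The Gibbs sampler forgets $X_{\mathcal B}$.** This is a version of the known relation between relaxation times and point-to-set correlations [21]. Let $\|h\|_2\le1$ and $u=G^Lh$. For $j\in\mathcal I_l$,
$$\|u-E_ju\|_2^2\le\|u-E_{\mathcal I_l}u\|_2^2\le(\Delta+1)\langle u,(I-G)u\rangle\le\frac{\Delta+1}{2L},$$
because $\lambda^{2L}(1-\lambda)\le1/(2L)$ on $[0,1]$.

Let $|\mathcal B|\le g$, and let $\Pi=\prod_{j\in\mathcal B}E_j$ in any order. This kernel reaches each configuration on $\mathcal B$ with probability at least $\beta^g$. Hence $\Pi=\beta^gE_{\mathcal B}+(1-\beta^g)\Pi'$ for a Markov kernel $\Pi'$ that preserves the prior. For $v=u-E_{\mathcal B}u$, it follows that
$$\beta^g\|v\|_2\le\|v-\Pi v\|_2=\|u-\Pi u\|_2\le\sum_{j\in\mathcal B}\|u-E_ju\|_2.$$
Taking adjoints, we obtain
$$\|G^L(I-E_{\mathcal B})\|_{2\to2}\le g\beta^{-g}\sqrt{(\Delta+1)/(2L)}.\tag{5}$$
Choose $L$ so that the right-hand side is at most $\beta\xi$.

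**Step 2: Imitating the sampler.** Take $p$ and $t$ from Lemma 5, with $g'=g(\Delta+1)^{L+1}$ and $\zeta=\beta\xi/L$. Given the records outside $\mathcal I_l$, the records in $\mathcal I_l$ are independent. Let $\tilde G$ pick $l$ uniformly and apply $R_p^t$ to the records in $\mathcal I_l$, using this conditional prior. Then $\tilde G$ is a self-adjoint Markov kernel. By Lemma 5, $\|(\tilde G-G)f\|_1\le\zeta$ for every $[-1,1]$-valued $f$ that depends on at most $g'$ records.

The mechanism draws $Y\sim\tilde G^L(X,\cdot)$ and answers $F(Y)$. Its maximum error is at most $2Lt\rho(F)$.

Let $f=\mathbf 1[x_i=a]$ and $f^\circ=f-E_{\mathcal B}f$. By the Markov property, $G^sf^\circ$ depends on at most $g(\Delta+1)^{s+1}$ records. The identity $\tilde G^L-G^L=\sum_{s=0}^{L-1}\tilde G^{L-1-s}(\tilde G-G)G^s$ and (5) give
$$\|\tilde G^Lf^\circ\|_1\le\|G^Lf^\circ\|_2+L\zeta\le2\beta\xi.$$
By self-adjointness, $\mathbb P[X_i=a\mid Y]=\tilde G^Lf(Y)$. Therefore
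$$\mathbb E\big|\mathbb P[X_i=a\mid Y]-P_i(a)\big|\le\|E_{\mathcal B}f-P_i(a)\|_1+2\beta\xi.$$
Summing over the at most $1/\beta$ values of $a$ and dividing by two proves the first claim. If $\ell(X_i\to y)>\epsilon$, then $\mathrm{TV}(P_{X_i|Y=y},P_i)>\beta\epsilon$. Markov's inequality now gives the second claim. ∎

## Appendix B: Proof of Theorem 3

Part 2 follows from the triangle inequality and from the independence of the $N_s$. For part 1, we reduce to the binomial mechanism [25], in the manner of the clone argument for shuffling [26]. Write $N_s=AU_s-M_s$, where $M_s$ is the output of $M$ on $U_s$. Fix $i$.

**Step 1: Coupling the data with the simulations.** For $j\ne i$ and either bit value, the probability that $X_j$ is hidden and has that value is at least $q\beta\ge pt$. We may therefore generate the data as follows. Draw independent labels $L_j\in\{0,\dots,t\}$ with $\mathbb P[L_j=s]=2p$ for each $s\ge1$.

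- If $L_j=s\ge1$, the record is hidden and $X_j=U_{s,j}\oplus B_j$, where $B_j$ is a fresh fair bit.
- If $L_j=0$, the value and visibility of the record are drawn from the residual distribution.

The pair $(X,Z)$ then has the correct law and is independent of all the pairs $(U_s,M_s)$.

Let $\mathcal E_s=\{j:L_j=s,\ B_j=1\}$. These sets are disjoint and independent of the simulations. Each of them contains every $j\ne i$ independently with probability $p$.

Let $\Gamma$ consist of $Z$, the labels, the bits $B_j$, the records with label $0$, all outputs $M_s$, and all $U_{s,j}$ with $j\notin\mathcal E_s\cup\{i\}$. For $j\in\mathcal E_s$, we have $X_j+U_{s,j}=1$. Hence $\Gamma$ determines $X_j+\sum_sU_{s,j}$ for every $j\ne i$. It follows that $(Y,Z)$ is a function of $\Gamma$ and $X_i+\sum_sU_{s,i}$. Moreover, $X_i$ is independent of $(\Gamma,(U_{s,i})_s)$.

**Step 2: Counting fair bits.** Given $\Gamma$, the bits $U_{s,i}$ are independent, with means $\pi_s$, say. Regard $U_{s,i}$ as a fair bit with probability $2\min\{\pi_s,1-\pi_s\}$, and as its more likely value otherwise. Add to $\Gamma$ the set of indices $s$ for which the bit is fair, and let $K$ be its size.

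Given the sets $\mathcal E_s$, the indicators of fairness are independent with means $h(\mathcal E_s)$. Here $h(\mathcal E)$ is twice the optimal guessing error in Definition 4 when the erased set is $\mathcal E$. The function $h$ is nondecreasing, and $\mathbb Eh(\mathcal E_s)\ge2\theta$.

The indicators $\mathbf 1[j\in\mathcal E_s]$ describe independent balls thrown into bins, so they are negatively associated [27]. Thus the expectation of a product of nonnegative nonincreasing functions of distinct bins is at most the product of the expectations. For $\lambda\ge0$, this gives
$$\mathbb Ee^{-\lambda K}=\mathbb E\prod_s\big(1-(1-e^{-\lambda})h(\mathcal E_s)\big)\le\exp\big(-2\theta t(1-e^{-\lambda})\big).\tag{6}$$

**Step 3: The binomial mechanism.** The pair $(Y,Z)$ is a function of $(\Gamma,S)$, where $S=X_i+\mathrm{Bin}(K,1/2)$. Let $Q_b$ be the law of $(\Gamma,S)$ given $X_i=b$, and let $Q=(Q_0+Q_1)/2$. The densities of $Q_1$ and $Q_0$ with respect to $Q$ are $1+\xi$ and $1-\xi$, where $\xi=2S/(K+1)-1$.

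Under $Q$ and given $K$, the variable $S$ is $\mathrm{Bin}(K+1,1/2)$. Hoeffding's inequality and (6) give, for $0\le u\le1$,
$$Q(|\xi|>u)\le2\,\mathbb Ee^{-Ku^2/2}\le2e^{-\theta tu^2/2}.$$
Put $\tau=\epsilon/6$, so that $\theta t\tau^2\ge2\log(2/\delta)\ge2$. Integrating the tail bound yields
$$\mathbb E_Q(|\xi|-\tau)_+\le\frac{2}{\theta t\tau}e^{-\theta t\tau^2/2}\le\frac{\tau\delta}2.$$
Hence $|\mathbb E_{Q_b}\phi-\mathbb E_Q\phi|\le\tau(\mathbb E_Q\phi+\delta/2)$ for every $[0,1]$-valued $\phi$. The true law of $(\Gamma,S)$ is a mixture of $Q_0$ and $Q_1$, so
$$|\mathbb E_{Q_b}\phi-\mathbb E\phi|\le\frac{2\tau}{1-\tau}\Big(\mathbb E\phi+\frac\delta2\Big)\le\frac\epsilon2\Big(\mathbb E\phi+\frac\delta2\Big).$$
This is the claimed flatness. The PML bound follows as in Lemma 1. ∎
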